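\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\eps}{\varepsilon}

\title{Join-the-Shortest Queue at Every Load: a Local Limit Theorem,\\ and the Exact Rate in the Super-Halfin-Whitt Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the stationary number of tasks in a system of $N$ exponential servers with arrival rate $N-\Delta$ under the Join-the-Shortest Queue (JSQ) policy. Zhao, Banerjee and Mukherjee proved a Gamma limit for $S$, with stretched-exponential tail bounds, when $\Delta=\beta N^{1-\alpha}$ and $1/2<\alpha<1$. We prove a local theorem, with relative error, that holds uniformly over all loads $0<\Delta<N$ and all levels $s\ge N$. It determines $\PP(S=s)$ up to an absolute constant factor. Outside the Halfin-Whitt window it shows that $S$ is asymptotically distributed as the M/M/$N$ population reweighted by an explicit function. For $1\ll\Delta\ll\sqrt N$ we show that the Wasserstein distance from $\Delta(S-N)/N$ to its Gamma limit is asymptotic to $2/\Delta+2(\Delta^2/N)\log(N/\Delta^2)$, so the rate changes form at $\alpha=2/3$. We also obtain matching upper and lower tail bounds, and the exact tail shape of the limiting population in the Halfin-Whitt regime.
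\end{abstract}

\section{Introduction}

\subsection{Background and motivation.}
The JSQ policy sends each arriving task to a shortest one among $N$ parallel queues. With Poisson arrivals and exponential service it is stochastically optimal among non-anticipating policies \cite{EVW,Win}, so other load balancing rules are measured against it. Its stationary law has no known closed form for general $N$. For large $N$ it is understood through separate limit theorems, each tied to one growth rate of the spare capacity $\Delta=N-\lambda$, where $\lambda$ is the arrival rate.

Zhao, Banerjee and Mukherjee \cite{ZBM} treated the \emph{super-Halfin-Whitt} window $\Delta=\beta N^{1-\alpha}$, $1/2<\alpha<1$. They proved that the stationary total $S$ satisfies $(S-N)/N^\alpha\Rightarrow\mathrm{Gamma}(2,\beta)$, with convergence of all moments. Their tail bounds have the form $C\exp(-cx^{1/5})$ and, farther out, $C\exp(-cx^{1/44})$, and they did not expect these exponents to be optimal. This leaves three questions. \emph{How fast is the convergence? What is the true tail? Is there one approximation that covers all loads?} We answer all three.

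\subsection{Literature review.}
When $\Delta\gg\sqrt N$, waiting is asymptotically negligible; see \cite{MBLW} for fixed load and \cite{LY20} for the sub-Halfin-Whitt regime with finite buffers. In the Halfin-Whitt regime $\Delta=\beta\sqrt N$, Eschenfeldt and Gamarnik \cite{EG} found a two-dimensional diffusion limit. Braverman proved convergence of the stationary laws \cite{Br20} and, for finite buffers, a rate \cite{Br23}. Banerjee and Mukherjee \cite{BM19,BM20} gave exponential upper and lower bounds on the stationary tail of the waiting coordinate of that diffusion.

In the super-Halfin-Whitt window, the moment bounds of Liu and Ying \cite{LY22} preceded \cite{ZBM}. In the non-degenerate slowdown (NDS) regime $\Delta=\beta$, Gupta and Walton \cite{GW} identified a one-dimensional diffusion limit and its invariant density. The closest recent work is that of You \cite{You}. It proves stationary convergence in the NDS regime and extends the Gamma limit to all sequences $1\ll\Delta\ll\sqrt N$, in Wasserstein distances of order less than two and for a broad class of idle-first policies. These limit theorems do not give rates or relative errors.

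For $\Delta=N^{1-\alpha}$ with $\alpha>1$ the limit is exponential \cite{HM,JHM}. Jhunjhunwala, Hurtado-Lange and Maguluri \cite{JHM} also give tail bounds with the correct decay rate, matching up to a linear factor, when $\Delta\log(N/\Delta)$ is small. For two servers, exact tail asymptotics go back to Kingman \cite{King}; see also Foley and McDonald \cite{FM}. Birth-death approximations for $S$ have been used heuristically, for example in \cite{LR}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l}
Spare capacity & Regime & Earlier work & Error $\eta$ in Theorem \ref{thm:main}\\ \hline
$\Delta\gg\sqrt N$ & Fixed load, sub-Halfin-Whitt & \cite{LY20,MBLW} & $N/\Delta^2+(\log N)/N$\\
$\Delta\asymp\sqrt N$ & Halfin-Whitt & \cite{BM19,BM20,Br20,Br23,EG} & $1$\\
$1\ll\Delta\ll\sqrt N$ & Super-Halfin-Whitt & \cite{LY22,You,ZBM} & $(\Delta^2/N)\log(N/\Delta^2)$\\
$\Delta=O(1)$ & NDS, super slowdown & \cite{GW,HM,JHM,You} & $(\log N)/N$
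\end{tabular}
\caption{The regimes of JSQ and the order of the error obtained here.}
\end{table}

\subsection{Our contributions.}
\paragraph{(a) A local theorem for all loads.}
Theorem \ref{thm:main} compares $\PP(S=s)$ with an explicit law $\nu(s)$ at every level $s\ge N$, with constants that depend on none of $N$, $\lambda$ and $s$. It yields a total variation bound and two-sided tail estimates. In particular, both stretched exponentials of \cite{ZBM} can be replaced by $C(1+\beta x)e^{-\beta x}$.

\paragraph{(b) The exact rate of convergence.}
Theorem \ref{thm:rate} gives the distance to the Gamma law, and the correction to the mean, with their leading constants. It also shows that the error $\eta$ in Theorem \ref{thm:main} has the correct order throughout the window of \cite{ZBM}.

\medskip
The proofs work directly in stationarity. Put $\rho=\lambda/N$ and weight the stationary law by $\rho^{-(S-N)}$. The weighted level masses are nondecreasing, and each increment is a first moment of the number of idle servers. Drift inequalities bound the moments of this number on short windows of levels. A quadratic test function then identifies the increments up to summable errors. All errors are proportional to one unknown supremum, which is bounded at the end by absorption.

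Several ingredients have precedents. Averaging the idle servers as a fast M/M/1 queue is the idea of Gupta and Walton \cite{GW}, also used in \cite{ZBM}. Stationary balance of polynomial test functions is the drift method \cite{ES}; for this model see \cite{Br20,LY22} and the idleness balance in \cite{You}. Exponential twisting is used for exact asymptotics in \cite{FM}, and an exponential Lyapunov function controls the largest imbalance in \cite{JHM}. Our normalization at light load is a Stein--Chen computation \cite{BHJ}.

We treat JSQ only, and only in steady state. In the Halfin-Whitt window one multiplicative constant is determined only up to a bounded factor.

\subsection{Notation and organization.}
The letters $c,C$ denote positive absolute constants that may change from line to line. Unless stated otherwise, the constants in $O(\cdot)$ and $\asymp$ are absolute too. Throughout, $N\ge N_0$ for an absolute $N_0$, which is increased finitely many times. We write $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$, and $d_W$ is the Wasserstein distance of order one.

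Section \ref{sec:main} states the results. Section \ref{sec:drift} contains the drift estimates. Sections \ref{sec:steady} and \ref{sec:rate} prove Theorems \ref{thm:main} and \ref{thm:rate}. Two lemmas are proved in the appendices.

\section{Model description and main results}\label{sec:main}
There are $N$ servers, each with an infinite buffer and independent unit-mean exponential service times. Tasks arrive as a Poisson process of rate $\lambda\in(0,N)$ and join a shortest queue. Put
\[
\rho=\lambda/N,\qquad \delta=1-\rho,\qquad \Delta=N-\lambda=N\delta .
\]
Let $q=(q_1,\dots,q_N)$ be the stationary queue lengths, $S=\sum_jq_j$ and $Y=S-N$. Let $Q_k$ count the queues of length at least $k$. Then $I=N-Q_1$ servers are idle and $W=Y+I$ tasks are waiting.

For $y\ge0$ define
\[
a_y=\Delta+\rho\,(y\wedge N),\qquad H_y=(a_y/\Delta)^{1/\rho}\,e^{-(y\wedge N)/N}.
\]
Our approximation is the M/M/$N$ stationary law reweighted by $H$:
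\begin{equation}\label{eq:nu}
\nu(N+y)=\frac{\rho^yH_y}{Z}\quad(y\ge0),\qquad
\nu(N-j)=\frac{\rho^{-j}}{Z}\prod_{i=0}^{j-1}\Big(1-\frac iN\Big)\quad(1\le j\le N),
\end{equation}
where $Z$ makes $\nu$ a probability. Since $1\le a_y/\Delta\le1/\delta$ and $\delta^{-\delta/\rho}\le e$,
\begin{equation}\label{eq:aH}
\max(\Delta,y\wedge N)\le a_y\le \Delta+y\wedge N,\qquad a_y\le N,\qquad e^{-1}a_y\le\Delta H_y\le e\,a_y .
\end{equation}
If $\Delta\le B\sqrt N$ for a fixed $B$, the levels below $N$ contribute $O(\sqrt N)$ to $Z$. Hence, with constants depending on $B$,
\begin{equation}\label{eq:Z}
Z\asymp\sum_{y\ge0}\rho^yH_y\asymp\frac{N^2}{\Delta^2(1+\Delta)} .
\end{equation}
Finally, set
\[
b=\frac{1+\Delta}{\sqrt N},\qquad \eta=\min\big\{b^2\log(2+1/b),\ b^{-2}\big\}+\frac{\log N}N .
\]
Thus $\eta$ is bounded, and it tends to zero whenever $\Delta/\sqrt N$ tends to $0$ or to $\infty$.

\begin{theorem}\label{thm:main}
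There are absolute constants $C$ and $N_0$ such that the following hold for all $N\ge N_0$ and all $0<\lambda<N$.
\begin{enumerate}
\item[\rm(i)] For every integer $y\ge0$, $\ \PP(S=N+y)\asymp\rho^y(a_y+\sqrt N)/(\Delta Z)$.
\item[\rm(ii)] The limit $K=\lim_{y\to\infty}\PP(S=N+y)/(\rho^yH_y)$ exists and satisfies $|\log(KZ)|\le C\eta$. For every integer $y\ge0$,
\[
\Big|\log\frac{\PP(S=N+y)}{K\rho^yH_y}\Big|\le C\Big(\frac N{a_y^2}+\frac{\log N}N\Big),
\quad\text{and hence}\quad
\Big|\log\frac{\PP(S=N+y)}{\nu(N+y)}\Big|\le C\Big(\frac N{a_y^2}+\eta\Big).
\]
\item[\rm(iii)] $\sum_{s\ge0}|\PP(S=s)-\nu(s)|\le C\eta$.
\end{enumerate}
\end{theorem}

\begin{remark}
The factor $H$ has a simple origin. At level $N+y<2N$, about $N-y$ servers hold exactly one task. After weighting by $\rho^{-Y}$, the idle servers behave like an M/M/1 queue with arrival rate $\rho(N-y)$ and service rate $N$. Its mean is $(N-a_y)/a_y$, and $H$ solves $H'/H=(N-a)/(Na)$. For $\Delta=\beta$, the law $\nu$ is a lattice version of the density in \cite{GW}. For fixed $\rho$, the theorem gives $\PP(S=N+y)\sim\rho^yH_y\,e^{-\lambda}\lambda^N/N!$ uniformly in $y\ge0$.
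\end{remark}

For the next result let $X=\Delta(S-N)/N$, let $G\sim\mathrm{Gamma}(2,1)$, and put
\[
\eps=\frac{\Delta^2}N\log\frac N{\Delta^2},\qquad \omega=\frac{\Delta^2}N+e^{-\Delta/4}.
\]

\begin{theorem}\label{thm:rate}
Uniformly for $N\ge N_0$ and $1\le\Delta\le\sqrt N$,
\[
d_W(X,G)=\frac2{1+\Delta}+2\eps+O(\omega),\qquad
\E X=2-\frac2{1+\Delta}-2\eps+O(\omega),\qquad
KZ=1-\eps+O(\omega).
\]
In particular, if $\Delta=\beta N^{1-\alpha}$ with $\beta>0$ and $\alpha\in(1/2,1)$ fixed, then
\[
d_W\Big(\frac{S-N}{N^\alpha},\,\mathrm{Gamma}(2,\beta)\Big)\sim
\begin{cases}
2\beta(2\alpha-1)N^{1-2\alpha}\log N,& \alpha\le 2/3,\\
2\beta^{-2}N^{\alpha-1},& \alpha>2/3.
\end{cases}
\]
\end{theorem}

\begin{remark}[Optimality]
Suppose $4\log N\le\Delta\ll\sqrt N$, so that $\omega=o(\eps)$ and $\eta\asymp\eps$. The two theorems give $\PP(S=N+y)/\nu(N+y)=1-(1+o(1))\eps$ uniformly for $y\ge N/\Delta$. These levels have $\nu$-mass bounded away from zero. So $\eta$ cannot be replaced by a smaller order in part (ii) or part (iii) of Theorem \ref{thm:main}.
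\end{remark}

\begin{corollary}\label{cor:tail}
\begin{enumerate}
\item[\rm(i)] For $N\ge N_0$, $0<\Delta\le\sqrt N$ and all integers $y\ge0$,
\[
\PP(S\ge N+y)\asymp\big(1+(\delta y)\wedge\Delta\big)\rho^y .
\]
In particular, $\PP(X\ge x)\le C(1+x)e^{-x}$ for all $x\ge0$.
\item[\rm(ii)] If $1\ll\Delta\ll\sqrt N$, then $\PP(X\ge x)\sim(1+x)e^{-x-x/\Delta}$ uniformly for $0\le x\le\Delta/2$. Thus the Gamma tail is accurate for $x=o(\Delta)$ and fails at order $\Delta$.
\item[\rm(iii)] Let $\Delta=\beta\sqrt N$. Let $\xi$ be the weak limit of $(S-N)/\sqrt N$, which exists by \cite{Br20}; see also \cite[Theorem 3]{You}. There is $c_\beta\in(0,\infty)$ such that, as $x\to\infty$,
\[
\PP(\xi>x)=c_\beta\,(x+\beta+1/\beta)\,e^{-\beta x}\big(1+O(x^{-2})\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Summing Theorem \ref{thm:main}(i) and using \eqref{eq:Z} gives
\[
\PP(Y\ge y)\asymp\frac{1+\Delta}N\,\rho^y\min(N,\,y+N/\Delta),
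\]
which is the claim.

(ii) Choose $y_2$ with $\sqrt N\ll y_2\ll N/\Delta$. By \eqref{eq:shape} and \eqref{eq:m} below, $\PP(Y=y)\sim\theta^2ye^{-\theta y}$ uniformly for $y_2\le y\le N$, where $\theta=(1+\Delta)/N$. Levels in $[0,y_2]$ have mass $o(1)$ by Theorem \ref{thm:main}(i), and they matter only when $x=o(1)$. Levels above $N$ have mass $O(\Delta e^{-\Delta})$ by (i). Sum over $y\ge x/\delta$.

(iii) By \eqref{eq:Z} and Theorem \ref{thm:main}(ii), $K\sqrt N$ has a positive finite limit along a subsequence. By dominated convergence,
\[
N^{-1/2}\sum_{y>x\sqrt N}\rho^yH_y\to\int_x^\infty(1+t/\beta)e^{-\beta t}\,dt=\beta^{-2}(x+\beta+1/\beta)e^{-\beta x}.
\]
Theorem \ref{thm:main}(ii) now gives the claim at continuity points of the law of $\xi$. Right continuity gives it for all $x$.
\end{proof}

\section{Drift analysis of the weighted measure}\label{sec:drift}
For $k\ge1$ define the deficit below level $k$ and the excess above it:
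\[
D_k=\sum_j(k-q_j)^+,\qquad R_k=\sum_j(q_j-k)^+,\qquad Y_k=R_k-D_k=S-kN .
\]
Thus $D_1=I$, $R_1=W$ and $Y_1=Y$. Put
\[
p_y=\PP(Y=y),\qquad u_y=\rho^{-y}p_y,\qquad \mu[f]=\E[\rho^{-Y}f],\qquad \mu_y[f]=\mu[f;Y=y].
\]
We write $\mu(A)$ for $\mu[\one_A]$. The two scales of the problem are
\[
\sigma_y=a_y+\sqrt N,\qquad \ell_y=N/\sigma_y\in[\tfrac12,\sqrt N]\qquad(y\ge0).
\]
The function $\sigma$ is nondecreasing and $1$-Lipschitz, and $\ell_y\le\sigma_y$.

\subsection{Balance identities.}
Let $\cL$ be the generator. Our test functions are symmetric in the coordinates, so tie-breaking plays no role. The jump rates are bounded, so $\E[\cL f]=0$ whenever $\E|f|<\infty$. We also use the comparison theorem \cite[Theorem 14.3.7]{MT}, applied to the uniformized chain. It needs no integrability assumption:
\begin{equation}\label{eq:comp}
\text{if $f,g,h\ge0$ and $\cL f\le h-g$, then $\E g\le\E h$.}
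\end{equation}
Let $F^+$ denote the value of $F$ after an arrival, and $e_j$ the $j$th unit vector. For $z>0$,
\begin{equation}\label{eq:tilt}
z^Y\cL(z^{-Y}F)=\frac\lambda z(F^+-F)+z\sum_{j:q_j>0}\big(F(q-e_j)-F(q)\big)+(1-z)\Big(\frac\lambda z-N+I\Big)F .
\end{equation}

Flow balance between adjacent levels reads $\lambda p_{y-1}=\E[N-I;Y=y]$, that is,
\begin{equation}\label{eq:level}
u_y-u_{y-1}=\mu_y[I]/N .
\end{equation}
So $u$ is nondecreasing. Since $I\ge-Y$, we also have
\begin{equation}\label{eq:neg}
u_{-j}\le u_0\prod_{i<j}(1-i/N)\le u_0e^{-j(j-1)/(2N)}\qquad(j\ge0).
\end{equation}
By the optimality of JSQ \cite{EVW,Win}, $S$ is stochastically at most the total under uniform random routing, which is a sum of $N$ independent geometric variables. For fixed $N$ and $\rho$, therefore, $u_y$ grows at most polynomially, and
\[
\Lambda:=\sup_{y\ge0}e^{-y/(128N)}u_y<\infty .
\]

\subsection{The deficit below a level.}
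The next lemma uses the fact that $R_k$ and $Q_{k+1}$ cannot increase while $D_k>0$.

\begin{lemma}\label{lem:def}
Let $k\ge1$ and $r\ge0$ be integers, let $0<w\le N$, and put $\kappa=w/(8N)$. Then
\[
\mu\big[e^{-\kappa(R_k-r)+2\kappa D_k};\ R_k\ge r,\ Q_{k+1}\ge w\big]\le8\sum_{j\ge0}e^{-\kappa j}u_{(k-1)N+r+j}.
\]
\end{lemma}

\begin{proof}
Write $D=D_k$, $Q=Q_{k+1}$ and $z=\rho e^\kappa$, and put
\[
\phi=z^{-R_k}\one\{R_k\ge r,\ Q\ge w\},\qquad c_i=\rho^i(e^{2\kappa i}-1),\qquad f=\phi\sum_{0\le i<D}c_i .
\]
If $D>0$, an arrival lowers $D$ by one and leaves $\phi$ unchanged. If $D=0$, it leaves $f$ equal to zero. Departures from queues of length at most $k$ have total rate at most $N-Q$; they raise $D$ by one and leave $\phi$ unchanged. The other departures have total rate $Q$; they preserve $D$ and multiply $\phi$ by at most $z$.

If $z>1$, then $x:=\rho e^{2\kappa}\ge z^2$ and $c_i\le x^{i-D}c_D$ for $i\le D$. Hence $(z-1)\sum_{i<D}c_i\le c_D/2$. This inequality is trivial if $z\le1$. In all cases, using $N(1-e^{-2\kappa})\le w/4$,
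\[
\cL f\le\phi\rho^D\Big[\Big(N-\frac w2\Big)(e^{2\kappa D}-1)-N(e^{2\kappa(D-1)}-1)\Big]\le\frac w4\,\phi\rho^D(2-e^{2\kappa D}).
\]
Since $2-t\le2\cdot\one\{t<4\}-t/2$ for $t\ge0$, \eqref{eq:comp} gives
\[
\E[\phi\rho^De^{2\kappa D}]\le4\,\E[\phi\rho^D;D<1/\kappa].
\]
Multiply by $\rho^{-(k-1)N}e^{\kappa r}$. The left side becomes the left side of the lemma. The right side is at most $4\mu[e^{-\kappa(Y_k-r)^+};Y_k>r-1/\kappa]$. The levels $Y_k\ge r$ give the sum in the lemma. By monotonicity of $u$, the levels $Y_k<r$ give at most $u_{(k-1)N+r}/\kappa$, which is at most the same sum.
\end{proof}

\subsection{Controlling long queues.}
Let $\bar q=S/N$, and define the exceptional event
\[
\cB=\big\{\max_jq_j>\max(2,\lceil4\bar q/3\rceil)\big\}.
\]
We have $N(\bar q-k)\le R_k\le Q_{k+1}(\max_jq_j-k)^+$. It follows that, off $\cB$,
\begin{equation}\label{eq:good}
\begin{gathered}
Y\le N/2\ \Rightarrow\ R_2=0,\qquad\qquad Q_2\ge W\wedge(N/4),\\
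Y<3N\ \Rightarrow\ R_2\le4Q_3,\qquad\qquad \bar q\ge2k\ \Rightarrow\ Q_{k+1}\ge N/4 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:long}
We have $\mu(\cB)\le C\Lambda e^{-c\sqrt N}$ and $\mu[D_2^4;Y\ge3N]\le CN\Lambda$.
\end{lemma}

\begin{proof}
For $k\ge2$ let $U_k=\sum_j2^{q_j-k}\one\{q_j>k\}$. Apply \eqref{eq:tilt} with $F=U_k$ and $z=1+1/(8\sigma_0)$. The departure term is at most $-U_k/2$. The last term is at most $(z-1)(\Delta+N(z-1))U_k\le U_k/4$. An arrival changes $U_k$ only if $\min_jq_j\ge k$, and then by at most $2^{1+Y_k/N}$. Let $\vartheta=\log(z/\rho)$, so that $\vartheta\ge1/(32\sqrt N)$. By \eqref{eq:comp},
\[
\mu[U_ke^{-\vartheta Y_k}]\le8N\sum_{j\ge0}2^{j/N}e^{-\vartheta j}u_{(k-1)N+j}\le CN^{3/2}\Lambda e^{k/128}.
\]
On the part of $\cB$ where $\max(2,\lceil4\bar q/3\rceil)=k$, we have $U_k\ge1$ and $Y_k\le-kN/4$. Summing over $k$ proves the first bound.

For $y\ge3N$ let $k=\lfloor(1+y/N)/2\rfloor\ge2$. Use \eqref{eq:good} and Lemma \ref{lem:def} with $w=N/4$ and $r=y-(k-1)N$. This gives $\mu_y[e^{D_k/32};\cB^c]\le C\Lambda e^{k/64}$. If $D_2\ge1$, then $D_k\ge D_2+k-2$. Hence $\mu_y[D_2^4;\cB^c]\le C\Lambda e^{-k/64}$. Sum over $y$, and use $D_2\le2N$ on $\cB$.
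\end{proof}

Since $I\le D_2$, the lemma and \eqref{eq:level} show that $u_\infty=\lim_yu_y$ is finite, and then $\Lambda\le u_\infty$. From now on all estimates are expressed through
\[
M:=\sup_{y\ge0}u_y/\sigma_y\in(0,\infty).
\]
We have
\begin{equation}\label{eq:bad}
u_\infty\le2MN,\qquad\mu(\cB)\le CMe^{-c\sqrt N},\qquad\mu[D_2^4;Y\ge3N]\le CMN^2 .
\end{equation}

\subsection{Moments of the number of idle servers.}
When $\Delta$ is much larger than both $\sqrt N$ and $Y$, Lemma \ref{lem:def} does not give the correct scale for $I$. The following lemma covers that range. It is proved in Appendix \ref{app:light}.

\begin{lemma}\label{lem:light}
Suppose $\Delta\ge\sqrt N$, and let $r$ be an integer in $[0,\Delta/4]$. Then
\[
\mu\big[(W-r)^+e^{-\delta(Y-r)/4}\big]\le CMN/\delta,\qquad\E W\le CMN\Delta .
\]
\end{lemma}

\begin{prop}\label{prop:mom}
Let $r\ge0$ be an integer and let $0\le n\le4$.
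\begin{enumerate}
\item[\rm(i)] If $r\ge\ell_0$ and $j\ge0$, then $\mu(W\ge r,\ Y\le r-j,\ \cB^c)\le CMNe^{-cj/\ell_r}$.
\item[\rm(ii)] $\mu[(I+1)^n;\ r\le Y\le r+\ell_r]\le CMN\ell_r^n$.
\item[\rm(iii)] If $\varphi\ge0$ is nonincreasing on $[r,\infty)$, then
\[
\mu[\varphi(Y)(I+1)^n;Y\ge r]\le CM\Big(N\ell_r^n\varphi(r)+\sum_{y\ge r}\varphi(y)\sigma_y\ell_y^n\Big).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose first that $r\ge\sigma_0/8$. Then $w=r\wedge(N/4)\asymp\sigma_r$. Apply Lemma \ref{lem:def} with $k=1$, so that $\kappa\asymp1/\ell_r$. On the event in question, $Q_2\ge w$ by \eqref{eq:good}, and the integrand is at least $e^{\kappa j}$. The right side of the lemma is at most $CM\ell_r(\sigma_r+\ell_r)\le CMN$.

If instead $\ell_0\le r<\sigma_0/8$, then $\sigma_0^2>8N$. So $\Delta\ge\sqrt N$, $r\le\Delta/4$ and $\ell_r\asymp\ell_0\asymp1/\delta$. Apply Lemma \ref{lem:light} at $r-\lceil\ell_0\rceil$. Its integrand is at least $c\delta^{-1}e^{\delta j/4}$ on the event.

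(ii) The window has $\mu$-mass at most $CMN$. Let $t\ge2\ell_r$ be an integer. Then $r+t\ge\ell_0$, since $r<\ell_0$ implies $\ell_0\le2\ell_r$. On the window, $I\ge t$ implies $W\ge r+t$ and $Y\le(r+t)-t/2$. By (i), this event has mass at most $CMNe^{-ct/\ell_r}$ off $\cB$. Sum over $t$, and use $I\le N$ and \eqref{eq:bad} on $\cB$.

(iii) Partition the integers $y\ge r$ into consecutive windows as in (ii). The function $\sigma$ changes by a bounded factor from one window to the next. Therefore the bound from (ii) for each window after the first is at most $CM$ times the sum of $\varphi(y)\sigma_y\ell_y^n$ over the preceding window.
\end{proof}

Queues of length one and queues of length three can coexist. The quantity $J=D_2\wedge R_2$ measures this effect.

\begin{lemma}\label{lem:J}
We have $\mu[J(I+1)]\le CMN^2\log N$.
\end{lemma}

\begin{proof}
By \eqref{eq:good} and \eqref{eq:bad}, it suffices to consider $A=\{N/2<Y<3N\}\cap\cB^c$. Let $t\le4N$ be a power of two. Apply Lemma \ref{lem:def} with $k=2$ and $w=t/4$, so that $\kappa=t/(32N)$. Do so at values of $r\in[t,2t)$ spaced $\lceil1/\kappa\rceil$ apart, starting from $t$. Since $Q_3\ge R_2/4$ on $A$,
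\[
\mu[e^{2\kappa D_2};\ t\le R_2<2t,\ A]\le C(1+\kappa t)u_\infty/\kappa\le CMN(t+N/t).
\]
On this event,
\[
J^2(1+|Y_2|)\le D_2R_2J\le\min(4t^2D_2,\,2tD_2^2)\le Ce^{2\kappa D_2}\min(tN,\,N^2/t).
\]
Summing over $t$ gives $\mu[J^2(1+|Y_2|);A]\le CMN^3\log N$. For $y\ge N/2$, Proposition \ref{prop:mom}(ii) gives $\mu_y[(I+1)^2]\le CMN$. Hence $\mu[(I+1)^2/(1+|Y_2|);A]\le CMN\log N$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\section{Steady state analysis}\label{sec:steady}
Put $v_y=u_y/H_y$ for $y\ge0$. Its limit is $K=u_\infty/H_N$.

\subsection{Averaging the idle servers.}
\begin{prop}\label{prop:avg}
There is an absolute constant $C_1$ such that, for every $r\ge0$ with $a_r\ge\sqrt N$,
\[
|v_r-K|\le C_1M\Delta\Big(\frac N{a_r^2}+\frac{\log N}N\Big).
\]
\end{prop}

\begin{proof}
For $y\ge r$ we have $\sigma_y\asymp a_y$, $\ell_y\asymp N/a_y\le a_y$ and $\delta\le C/\ell_y$. Let $\gamma_y=1/(a_yH_y)\asymp\Delta/a_y^2$. For a function $g$ of $y$, write $g_\pm=g_{y\pm1}$, $|\nabla g|=|g_+-g|+|g-g_-|$ and $\nabla^2g=g_+-2g+g_-$. On $[0,N]$ we have $(\log\gamma)'=1/N-(1+\rho)/a$, and $\gamma$ is constant beyond $N$. So, for $y>r$,
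\[
|\nabla\gamma|\le C\gamma/a_y,\qquad|\nabla^2\gamma|\le C\gamma/N .
\]
The second bound includes the corner $y=N$.

Let $L=\lceil\ell_r\rceil$. Choose a nondecreasing $\zeta$ that equals $0$ for $y\le r+1$ and $1$ for $y\ge r+1+L$, with $|\nabla\zeta|\le C/L$ and $|\nabla^2\zeta|\le C/L^2$. Put $g=\zeta\gamma$, extended by zero, and $V=I(I+1)/2$.

The number of queues of length one is $n_1=D_2-2I=(N-Y)^++J-2I$. For $Y\ge0$ this gives $\rho n_1=N-a_Y+\rho(J-2I)$. By \eqref{eq:tilt} with $z=\rho$,
\begin{align*}
\rho^Y\cL(\rho^{-Y}gV)&=V\big[N\nabla^2g+(\Delta+\rho I)(g-g_-)+\delta Ig\big]-Ng_+I+\rho g_-n_1(I+1)\\
&=g\,(N-a_Y-a_YI)+\cE,
\end{align*}
where $g$ is evaluated at $Y$ and
\[
|\cE|\le C\Big\{N|\nabla^2g|I^2+|\nabla g|\big(\Delta I^2+I^3+N(I+1)\big)+g\big(\delta I^3+I^2+J(I+1)\big)\Big\}.
\]
By \eqref{eq:bad}, $\mu[gV]<\infty$. Hence $\mu[g(N-a_Y-a_YI)]=-\mu[\cE]$. We split the bound on $\cE$ into three parts.

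\emph{Terms in which a difference falls on $\zeta$.} These vanish unless $r\le Y\le r+L+1$, and there they are at most $C\gamma_rN(1+I/\ell_r)^3$. By Proposition \ref{prop:mom}(ii), they contribute at most $C\gamma_rMN^2\le CM\Delta N^2/a_r^2$.

\emph{The term containing $J$.} Off $\cB$ it vanishes unless $Y>N/2$, where $\gamma\le C\Delta/N^2$. By Lemma \ref{lem:J} and \eqref{eq:bad}, it contributes at most $CM\Delta\log N$.

\emph{The remaining terms.} For $Y\ge3N$ they are at most $C\gamma_ND_2^4$, and they contribute at most $CM\Delta$. For $r\le Y<3N$ they are at most $C\gamma_Y(\ell_Y^2+I^3/\ell_Y)$. Both $\gamma\ell^2$ and $\gamma/\ell$ are comparable to nonincreasing functions. So Proposition \ref{prop:mom}(iii) and \eqref{eq:aH} give
\begin{equation}\label{eq:rem}
\mu\big[\gamma_Y(\ell_Y^2+I^3/\ell_Y);\,r\le Y<3N\big]\le CM\Delta\Big(\frac{N^3}{a_r^4}+\sum_{r\le y<3N}\frac{N^2}{a_y^3}\Big)\le CM\Delta\frac{N^2}{a_r^2}.
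\end{equation}
Altogether, $\mu[|\cE|]\le CM\Delta(N^2/a_r^2+\log N)$.

Now put $h_y=1/a_y-1/N$. By \eqref{eq:level}, the main term is
\[
\mu[g(N-a_Y-a_YI)]=-N\sum_y\frac{\zeta_y}{H_y}\big(u_y-u_{y-1}-h_yu_y\big).
\]
For $y>N$ the summand equals $\zeta_y(v_y-v_{y-1})$. For $r<y\le N$ we have $H_y/H_{y-1}=1+h_y+O(a_y^{-2})$, and therefore
\[
N\Big|\frac{u_y-u_{y-1}-h_yu_y}{H_y}-(v_y-v_{y-1})\Big|\le C\gamma_y\big(\mu_y[I]+\ell_yu_y\big).
\]
The sum of these errors is controlled by \eqref{eq:rem}. Summation by parts now gives
\[
\Big|K-\sum_y(\zeta_{y+1}-\zeta_y)v_y\Big|\le CM\Delta\Big(\frac N{a_r^2}+\frac{\log N}N\Big).
\]
The sum on the left is a weighted average of $v_y$ over $r<y\le r+L$. For such $y$, \eqref{eq:level} and Proposition \ref{prop:mom}(ii) give $0\le u_y-u_r\le CM\ell_r$. Also $0\le1-H_r/H_y\le L/a_r$ and $v_r\le CM\Delta$. Thus $|v_y-v_r|\le CM\Delta N/a_r^2$, which completes the proof.
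\end{proof}

\subsection{Two-sided bounds.}
\begin{prop}\label{prop:two}
We have $K\asymp M\Delta$, and $u_y\asymp M\sigma_y$ for all $y\ge0$.
\end{prop}

\begin{proof}
The bound $K\le CM\Delta$ follows from \eqref{eq:aH} and \eqref{eq:bad}. Let $B\ge1$ and $y_0=\lceil B\sqrt N\rceil$. For $y\ge y_0$ we have $a_y\ge B\sqrt N$ and $u_y/\sigma_y\le ev_y/\Delta$. For $y<y_0$, monotonicity gives $u_y/\sigma_y\le3Bu_{y_0}/\sigma_{y_0}$. By Proposition \ref{prop:avg},
\[
M\Delta\le3eB\Big(K+C_1M\Delta\Big(B^{-2}+\frac{\log N}N\Big)\Big).
\]
Fix $B$, and then $N_0$, so that $3eBC_1(B^{-2}+(\log N)/N)\le1/4$. Then $M\Delta\le4eBK$. Moreover, $|v_y-K|\le K/3$ whenever $a_y\ge B\sqrt N$, so $u_y\ge cM\sigma_y$ for those $y$.

For the remaining $y$ we have $\sigma_y\le2B\sqrt N$, so it suffices to prove $u_0\ge cM\sqrt N$. We already know that $u_{y_0}\ge c_1M\sqrt N$ for an absolute $c_1>0$. For an integer $t\in[2y_0,N]$, Proposition \ref{prop:mom}(i) with $r=t$ and $j=t/2$ gives
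\[
\mu(I\ge t,\ 0\le Y\le y_0,\ \cB^c)\le CMNe^{-ct^2/N}.
\]
Take $t_0=B'\sqrt N$ with $B'\ge4B$. Summing over $t>t_0$,
\[
\mu[(I-t_0)^+;0\le Y\le y_0]\le CMN^{3/2}\big(e^{-cB'^2}+e^{-c\sqrt N}\big).
\]
By \eqref{eq:level}, $u_{y-1}\ge(1-t_0/N)u_y-\mu_y[(I-t_0)^+]/N$. Iterating from $y_0$ down to $0$, for $N$ large enough that $t_0\le N/2$, we obtain
\[
u_0\ge M\sqrt N\big(c_1e^{-4BB'}-Ce^{-cB'^2}-Ce^{-c\sqrt N}\big).
\]
Choose $B'$ large, and then $N_0$ large.
\end{proof}

Propositions \ref{prop:avg} and \ref{prop:two} imply
\begin{equation}\label{eq:local}
|\log(v_y/K)|\le C\Big(\frac N{a_y^2}+\frac{\log N}N\Big)\qquad(y\ge0).
\end{equation}
Indeed, if $a_y\ge\sqrt N$, then $v_y\asymp K$ and Proposition \ref{prop:avg} applies. If $a_y<\sqrt N$, then $v_y/K\asymp\sqrt N/a_y$, and the logarithm is $O(N/a_y^2)$.

\subsection{Normalization.}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We will prove that
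\begin{equation}\label{eq:norm}
\sum_s|\PP(S=s)-KZ\nu(s)|\le C\eta\,KZ\qquad\text{and}\qquad KZ\le C .
\end{equation}
These imply $|1-KZ|\le C\eta KZ$. Since $\eta$ is bounded, it follows that $KZ\asymp1$ and $|\log(KZ)|\le C\eta$. Parts (i), (ii) and (iii) then follow from Proposition \ref{prop:two}, \eqref{eq:local} and \eqref{eq:norm}, respectively. Let $B_1\ge2$ be a constant to be chosen.

\emph{Case 1: $\Delta\ge B_1\sqrt N$.} The constants in this case do not depend on $B_1$. Here $\eta\asymp N/\Delta^2+(\log N)/N$. By \eqref{eq:local}, the levels $s\ge N$ contribute at most $C\eta KZ$ to \eqref{eq:norm}, and $u_0=K(1+O(\eta))$.

Let $\Po_s=e^{-\lambda}\lambda^s/s!$ and $\varrho_s=\PP(S=s)/\Po_s$. For $s\le N$ we have $Z\nu(s)=\Po_s/\Po_N$. The number of busy servers is $S-W$, so flow balance gives
\[
\varrho_s-\varrho_{s-1}=\frac{\E[W;S=s]}{s\,\Po_s}\ge0 .
\]
Consequently,
\[
\Sigma:=\sum_{s\le N}|\PP(S=s)-u_0Z\nu(s)|=\sum_{s\le N}\Po_s(\varrho_N-\varrho_s)=\sum_{t=1}^N\E[W;S=t]\,\tau_t,
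\qquad\tau_t=\frac{\sum_{s<t}\Po_s}{\lambda\,\Po_{t-1}} .
\]
The sequence $\tau_t$ is increasing, because each ratio $\Po_{t-1-i}/\Po_{t-1}$ is nondecreasing in $t$. Let $z=\rho e^{\delta/4}\le e^{-3\delta/4}$. For $0\le j\le\Delta/8$,
\[
N\Po_N\,\tau_{N-j}\le\prod_{i=1}^j\frac\lambda{N-i}\le z^j .
\]
For larger $j$, monotonicity bounds the left side by $Ce^{-cN\delta^2}$. By Lemma \ref{lem:light} with $r=0$,
\[
N\Po_N\,\Sigma\le\E[Wz^{-Y}]+Ce^{-cN\delta^2}\E W\le CMN/\delta .
\]
Now $M\le CK/\Delta$, and $Z\Po_N\ge\sum_{s\le N}\Po_s\ge3/4$ by Chebyshev's inequality. So $\Sigma\le CKZ\,N/\Delta^2$, and the first bound in \eqref{eq:norm} follows. Fix $B_1$ and $N_0$ so large that $C\eta\le1/2$ in this case. Then $KZ\le2$.

\emph{Case 2: $\Delta<B_1\sqrt N$.} By Proposition \ref{prop:two} and \eqref{eq:Z},
\[
1\ge\sum_{y\ge0}p_y\ge cK\sum_{y\ge0}\rho^yH_y\ge cKZ .
\]
By \eqref{eq:neg}, the levels $y<\sqrt N$ have total mass at most $CMN\le CKN/\Delta$, under both $\PP$ and $KZ\nu$. By \eqref{eq:local}, the other levels contribute to \eqref{eq:norm} at most
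\[
C\frac{KN}\Delta\sum_{\sqrt N\le y\le N}\frac{\rho^y}y+CKZ\frac{\log N}N\le C\frac{KN}\Delta\log(2+1/b)+CKZ\frac{\log N}N .
\]
Finally, $N/(\Delta Z)\le Cb^2$ by \eqref{eq:Z}. This proves \eqref{eq:norm}.
\end{proof}

\section{Proof of the exact rate}\label{sec:rate}
Assume $1\le\Delta\le\sqrt N$. Then $M\asymp\delta^2$ by Proposition \ref{prop:two}, Theorem \ref{thm:main} and \eqref{eq:Z}. Considering $\Delta\ge\log N$ and $\Delta<\log N$ separately shows that $\delta\log N=O(\omega)$. Hence $\eps/\Delta=O(\omega)$. Also $\eps\le1$ and $\eps^2=O(\omega)$. Put
\[
\theta=\frac{1+\Delta}N,\qquad\Gamma_y=\theta^2y^+e^{-\theta y},\qquad m=\frac K{\Delta\theta^2}\asymp1 .
\]
We show that the law of $Y$ is close to $m\Gamma$, and then find $m$ from an exact identity for the mean.

For $\sqrt N\le y\le N$ we have $a_y=y(1+O(\Delta/y))$, $(a_y/\Delta)^{\delta/\rho}=1+O(\omega)$ and $\rho^y=e^{-\delta y}(1+O(\omega))$. Together with \eqref{eq:local}, this gives
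\begin{equation}\label{eq:shape}
KZ\nu(N+y)=m\Gamma_y\Big(1+O\Big(\frac\Delta y+\omega\Big)\Big),\qquad
p_y=m\Gamma_y\Big(1+O\Big(\frac N{y^2}+\frac\Delta y+\omega\Big)\Big).
\end{equation}
The three sequences $p_y$, $KZ\nu(N+y)$ and $\Gamma_y$ are $O(\delta^2ye^{-\delta y})$ for $y>N$. They are $O(\delta^2\sqrt Ne^{-y^2/(4N)})$ for $y<\sqrt N$, by \eqref{eq:neg}. Summing over the three ranges,
\begin{equation}\label{eq:sums}
\sum_y\delta|y|\,|p_y-m\Gamma_y|=O(\omega),\qquad\sum_y|KZ\nu(N+y)-m\Gamma_y|=O(\omega).
\end{equation}
Riemann sums of the Gamma density have error $O(\delta)=O(\omega)$. Therefore
\begin{equation}\label{eq:mean1}
\theta\,\E Y=2m+O(\omega),\qquad KZ=m+O(\omega).
\end{equation}
The next lemma is proved in Appendix \ref{app:second}.

\begin{lemma}\label{lem:second}
We have $\E[I^2]=N(m\eps+O(\omega))$ and $\E[R_2(I+1)]=O(N\omega)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
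Stationarity of $Y$ and of $Y^2$ gives $\E I=\Delta$ and $\E[YI]=\Delta\E Y-\lambda$. Stationarity of $I(I+1)/2$ gives $\lambda\E I=\E[n_1(I+1)]$, where $n_1=N-Y-2I+R_2$. Eliminating $\E[YI]$ yields the exact identity
\[
(1+\Delta)\,\E Y=2N+\Delta^2-3\Delta-2\E[I^2]+\E[R_2(I+1)].
\]
Divide by $N$, and use \eqref{eq:mean1} and Lemma \ref{lem:second}. We obtain $m(1+\eps)=1+O(\omega)$, that is,
\begin{equation}\label{eq:m}
m=1-\eps+O(\omega).
\end{equation}
The formulas for $KZ$ and for $\E X=\delta\E Y$ now follow from \eqref{eq:mean1}.

Put $G'=\Delta G/(1+\Delta)$. The first bound in \eqref{eq:sums} and a Riemann sum estimate give
\[
\int_0^\infty|\PP(X>x)-m\PP(G'>x)|\,dx=O(\omega).
\]
Since $G'\le G$ and $m\le1+O(\omega)$, it follows that $\int_{\mathbb R}(\PP(X>x)-\PP(G>x))^+dx=O(\omega)$. Hence
\[
d_W(X,G)=\int_{\mathbb R}|\PP(X>x)-\PP(G>x)|\,dx=\E G-\E X+O(\omega),
\]
which is the stated formula. For $\Delta=\beta N^{1-\alpha}$, use $(S-N)/N^\alpha=X/\beta$ and $\eps\sim\beta^2(2\alpha-1)N^{1-2\alpha}\log N$.
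\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:light}}\label{app:light}
Let $\kappa=\delta/4$ and $z=\rho e^\kappa$. Then $z\le e^{-3\delta/4}$, $\ \delta/2\le1-z\le\delta$, and $N\delta^2\ge1$. Put
\[
\chi=(W-r)^+,\qquad\tilde\chi=\chi\,(1+N\one\{R_2>0\}),\qquad T=\mu[\tilde\chi e^{-\kappa W-2\kappa I}].
\]

\emph{Step 1: $e^{\kappa r}T\le CMN/\delta$.} On $\{W>r\}$ we have $|Y-r|\le(W-r)+I$. So
\[
\chi e^{-\kappa(W-r)-2\kappa I}\le C\delta^{-1}e^{-\kappa|Y-r|/2}.
\]
Next, $\sum_ye^{-\kappa|y-r|/2}u_y\le CM\delta^{-1}(\sigma_r+\delta^{-1})\le CMN$. The event $\{R_2>0\}$ lies in $\cB\cup\{Y>N/2\}$, and $r\le N/4$. Hence \eqref{eq:bad} and $\Delta\ge\sqrt N$ give
\[
N\mu[e^{-\kappa|Y-r|/2};R_2>0]\le N\mu(\cB)+CNu_\infty\delta^{-1}e^{-\Delta/32}\le CMN .
\]

\emph{Step 2: $\E[\chi z^{-W}]\le CN\delta^2T$.} Let $\Phi=\tilde\chi z^{-W}$, $\psi(i)=(1-\rho^i)^2$ and $f=\Phi\psi(I)$. An arrival changes $\Phi$ only if $I=0$, and then $f$ stays zero. Departures from queues of length one do not change $\Phi$.

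The other departures preserve $I$, and they give $\Phi$ a drift of at most $-\chi z^{-W}$. To see this, assume $\chi>0$. If $R_2=0$, there are $W\ge\chi$ such departures, and each lowers $\Phi$ by at least $z^{-W}$. If $R_2>0$, there is at least one, and it lowers $\Phi$ by at least $(1-z)\Phi\ge(\Delta/2)\chi z^{-W}$.

The quantity $\lambda\big(\psi((i-1)^+)-\psi(i)\big)+N\big(\psi(i+1)-\psi(i)\big)$ equals $N\delta^2$ for $i=0$ and $N\delta^2(1+\rho)\rho^{2i-1}$ for $i\ge1$. In both cases it is at most $6N\delta^2\rho^ie^{-\delta i}$. Since $\psi$ is increasing,
\[
\cL f\le6N\delta^2\,\Phi\rho^Ie^{-\delta I}-\chi z^{-W}\psi(I).
\]
Also $\Phi\rho^I=\rho^{-Y}\tilde\chi e^{-\kappa W}$. So \eqref{eq:comp} gives $\E[\chi z^{-W}\psi(I)]\le6N\delta^2T$. Step 2 follows from $1\le2\psi(I)+2\rho^{2I}$ and $\E[\chi z^{-W}\rho^{2I}]\le T$. Taking $r=0$ in Steps 1 and 2 proves the bound on $\E W$.

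\emph{Step 3: $\E[\chi z^{-Y}]\le CT$.} Apply \eqref{eq:tilt} to $F=\chi\tilde\psi(I)$, where $\tilde\psi(i)=(1-e^{-\delta i})^2$. Here $\lambda/z=Ne^{-\kappa}$. As before, changes of $\chi$ can only lower $F$. The first and second differences of $\tilde\psi$ at $i$ are $O(\delta e^{-\delta i})$ and $O(\delta^2e^{-\delta i})$, and $\tilde\psi(1)\le\delta^2$. So the first two terms of \eqref{eq:tilt} total at most
\[
\chi\Big[Ne^{-\kappa}\big(\tilde\psi((I-1)^+)-\tilde\psi(I)\big)+N\big(\tilde\psi(I+1)-\tilde\psi(I)\big)\Big]\le CN\delta^2\chi e^{-\delta I}.
\]
Since $N(1-e^{-\kappa})\ge\Delta/5$, the last term of \eqref{eq:tilt} is at most $(\delta I-N\delta^2/10)F$. By \eqref{eq:comp},
\[
\frac{N\delta^2}{10}\,\E[\chi z^{-Y}\tilde\psi(I)]\le CN\delta^2\,\E[\chi z^{-Y}e^{-\delta I}]+\E[\chi z^{-W}\,\delta Iz^I].
\]
The first expectation on the right is at most $T$. The second is at most $CN\delta^2T$, by Step 2 and $\delta Iz^I\le C$. Step 3 follows from $1\le2\tilde\psi(I)+2e^{-2\delta I}$.

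Finally, $\E[\chi z^{-Y}]=\mu[\chi e^{-\kappa Y}]$, so Steps 1 and 3 prove the first bound of the lemma. \qed

\section{Proof of Lemma \ref{lem:second}}\label{app:second}
Recall that $1\le\Delta\le\sqrt N$ and $MN^2\asymp\Delta^2$. Let $y_1=N/(8\Delta)$.

\emph{Low and high levels.} On $\{Y\le0\}$ we have $I=W+|Y|\le N$. For integers $r\in[\sqrt N,N]$, Proposition \ref{prop:mom}(i) gives $\mu(W\ge r,Y\le0,\cB^c)\le CMNe^{-cr^2/N}$. Together with \eqref{eq:neg} and \eqref{eq:bad}, this yields
\[
\mu[I^4;Y\le0]\le CMN^3,\qquad\mu[\rho^{2Y};Y\le0]\le CMN .
\]
By the Cauchy--Schwarz inequality, $\E[I^2;Y\le0]\le CMN^2$. Proposition \ref{prop:mom}(ii) gives the same bound on $\{0\le Y\le2\sqrt N\}$. Proposition \ref{prop:mom}(iii) with $\varphi(y)=\rho^y$ gives it on $\{Y\ge y_1\}$, because $\sigma_y\ge y_1$ there and $\sum_{y\ge0}\rho^y=8y_1$. Thus
\begin{equation}\label{eq:out}
\E[I^2;\ Y\le2\sqrt N\text{ or }Y\ge y_1]=O(\Delta^2).
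\end{equation}

\emph{The term with $R_2$.} We have $R_2\le Y+I$. So $\{Y\le0\}$ contributes $O(\Delta^2)$ to $\E[R_2(I+1)]$. The event $\{Y>0\}\cap\cB$ also contributes $O(\Delta^2)$, by \eqref{eq:bad} and $Y\rho^Y\le N$. Off $\cB$, only $Y>N/2$ contributes. By Proposition \ref{prop:mom}(ii), that contribution is at most $CMN\sum_{y>N/2}y\rho^y\le CN\Delta e^{-\Delta/2}$. This proves the second assertion.

\emph{Intermediate levels.} If $y_1\le2\sqrt N$, then $\eps=O(\omega)$ and \eqref{eq:out} finishes the proof. Otherwise choose a smooth $\zeta$ with values in $[0,1]$, equal to $1$ on $[2\sqrt N,y_1]$ and supported in $[\sqrt N,2y_1]$, such that $|\zeta'(y)|\le C/y$ and $|\zeta''(y)|\le C/y^2$. Put $g_y=\zeta(y)/y$, $V=I(I+1)/2$ and $\widetilde V=I(I+1)(I+2)/6$. Then
\[
\cL(g\widetilde V)=\widetilde V\big[\lambda(g_+-g)+(N-I)(g_--g)\big]-\lambda g_+V+g_-n_1(V+I+1).
\]
This vanishes unless $\sqrt N-1\le Y\le2y_1+1$. In that range and off $\cB$, we have $n_1=N-Y-2I$ by \eqref{eq:good}. So the expression equals $-\zeta V+NgI+\cE'$, with
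\[
|\cE'|\le C\Big[\frac{\Delta I^2+I^3+N}Y+(I+1)+\frac{N(I+1)^2}{Y^2}+I^3\Big(\frac N{Y^3}+\frac{\Delta+I}{Y^2}\Big)\Big].
\]
Apply Proposition \ref{prop:mom}(iii) to each term, with $\sigma_y\asymp y$ and $\ell_y\asymp N/y$. When $I$ is replaced by $N/y$, every term is $O(N^3/y^4+N/y)$ in this range. Therefore, using \eqref{eq:bad} on $\cB$,
\[
\big|\E[\zeta V]-N\E[gI]\big|\le CM\Big(N^2+\sum_{\sqrt N-1\le y\le2y_1+1}\Big(\frac{N^3}{y^3}+N\Big)\Big)=O(\Delta^2).
\]
Flow balance gives $\E[I;Y=y]=Np_y-\lambda p_{y-1}$, and hence
\[
N\E[gI]=N^2\sum_y(g_y-g_{y+1})p_y+N\Delta\sum_yg_{y+1}p_y .
\]
In this range $p_y\le C\delta^2y$. So the last term is $O(\Delta^2)$, and so is the part of the first term where $\zeta$ is not constant. For $2\sqrt N\le y\le y_1-1$ we have $g_y-g_{y+1}=1/(y(y+1))$ and, by \eqref{eq:shape},
\[
p_y=m\theta^2y\big(1+O(N/y^2+\Delta/y+\theta y+\omega)\big).
\]
Summing, we obtain
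\[
\E[\zeta V]=\tfrac12\,m(1+\Delta)^2(1+O(\omega))\log(N/\Delta^2)+O(\Delta^2).
\]
Finally, $\E[I^2]=2\E V-\Delta$, and $\E V=\E[\zeta V]+O(\Delta^2)$ by \eqref{eq:out}. Since $\eps\le1$ and $\eps/\Delta=O(\omega)$, the first assertion follows. \qed

\end{document}
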